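\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\title{Late Acceleration on Supergravity Branes with a Dynamical Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a brane carrying matter and radiation and coupled to a bulk scalar field with superpotential $W$, when supersymmetry is broken by raising the brane tension. The late acceleration of this model has so far been obtained from special bulk solutions or by closing the brane equations by hand. We derive it from the full non-linear five dimensional equations. For a general superpotential with $\sup|d\ln W/d\phi|<1/2$, and for Bianchi I initial data of any size with non-negative bulk mass, we prove that the solution exists for all time on the brane and that no singularity becomes visible from it. The brane never recollapses, it isotropises, and its deceleration parameter approaches $-1+4(d\ln W/d\phi)^2$. For the supergravity exponent $\alpha^2=1/12$ all these solutions tend to $q_0=-4/7$, $\omega=-5/7$ in the Einstein frame, with corrections $O(a^{-11/6})$. The fine-tuning of the supersymmetry breaking scale becomes an exact inequality.
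\end{abstract}

\section{Introduction}

Observations of distant supernovae show that the expansion of the universe is accelerating \cite{sn}. Brane-worlds \cite{RS} with a scalar field in the bulk offer a geometrical explanation, since the vacuum energy of the brane may curve the fifth dimension \cite{self} or set the brane in motion through it. In supergravity in singular spaces \cite{BKV} the bulk potential and the brane tension both derive from a superpotential $W(\phi)$. Brax and Davis showed that multiplying the tension by $T>1$ produces an accelerating brane \cite{BD0}. In \cite{BD} they added matter and radiation, and argued that the universe ends up in this accelerating phase, with $q_0=-4/7$ and $\omega=-5/7$.

The obstacle to establishing this picture is that the equations on the brane are not closed \cite{MW}. The Klein-Gordon equation contains a loss parameter $\Delta\Phi_2$ which only the bulk can determine. In \cite{BD} it is set to zero, the metric is restricted, and the transition to acceleration is treated in a slow-roll approximation. As the authors point out, the existence of a bulk compatible with this evolution is an assumption. Langlois and Rodr\'\i guez-Mart\'\i nez \cite{LR} raised the problem of constructing generic solutions of the bulk-brane system and deciding whether they have an attractor.

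Several partial answers are known. For exponential potentials there are static bulks with moving branes \cite{CR,LR}. The linear perturbations of the power-law solution can be solved \cite{KT,KoT}, and low energy effective theories are available \cite{low}. The closest result to ours is the cosmic no-hair theorem of Lidsey and Seery \cite{LS}, which extends \cite{MC}. It covers Bianchi types I--VIII, but it requires an exponential potential, an empty brane and a separable bulk metric. For non-separable bulks they give evidence from a gradient expansion. Even without a scalar field, the brane version of Wald's theorem \cite{Wald} rests on conditions imposed on the bulk Weyl tensor throughout the evolution \cite{SVF}. Other prescriptions for this tensor prevent isotropisation \cite{ACL}, and the exact anisotropic bulks of \cite{CMMS} do not admit a perfect fluid on the brane. The rigorous results we know of for a dynamical bulk are linear \cite{Bach} or local in time \cite{FS}.

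Here we solve the problem for spatially flat homogeneous branes, isotropic or not. We make no ansatz beyond this symmetry, use no low energy expansion, and put no bound on the size of the data. Apart from initial expansion, the essential assumption is that a bulk mass function is non-negative \emph{initially}. We prove that the solution is global and that the accelerating brane is its attractor, with explicit rates. The precise statement is at the end of section 6.1. The superpotential need not be exponential, and the Randall-Sundrum model is included as the case of constant $W$.

The proof uses several known ideas. Dark radiation was identified with a local bulk mass in \cite{MS,AT}. Measuring energy relative to a superpotential goes back to the positive energy theorems of \cite{BT}. Our variables are suggested by the description of exponential potentials as higher dimensional vacuum gravity \cite{KoT}. On the brane we follow Wald's argument \cite{Wald}, and in the bulk we use a red-shift estimate of the kind developed for black holes \cite{DR,HS}. The new point is that, in these variables, positivity of the mass propagates to the brane and supplies the sign needed in Wald's argument. The resulting control of the brane then controls the whole of its causal past.

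Section 2 formulates the five dimensional initial value problem. In section 3 we introduce the mass, prove its positivity and deduce a bound on the vacuum energy. Section 4 contains the estimates for broken supergravity, and section 5 proves global existence. In section 6 we obtain the late time behaviour and apply it to the supergravity superpotentials.

\section{Brane Cosmology}

We use the action of \cite{BD} in units where $\kappa_5=1$,
\begin{equation}
S=\frac12\int d^5x\sqrt{-g_5}\Big(R-\frac34\big((\partial\phi)^2+U\big)\Big)-\frac32\int d^4x\sqrt{-g_4}\,U_B+S_{m},
\end{equation}
with a single $Z_2$ symmetric brane and
\begin{equation}
U=W_\phi^2-W^2 .
\end{equation}
The functions $W(\phi)>0$ and $U_B(\phi)$ are smooth. The bulk equations are $R_{\mu\nu}=\frac34\partial_\mu\phi\partial_\nu\phi+\frac14Ug_{\mu\nu}$ and $\Box\phi=\frac12U_\phi$. We take a diagonal Bianchi I metric in null coordinates,
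\begin{equation}
ds^2=-e^{2B}du\,dv+a^2\sum_{i=1}^3e^{2\beta_i}dx_i^2,\qquad a=e^A,\qquad \sum_i\beta_i=0 ,
\end{equation}
where $A$, $B$, $\beta$ and $\phi$ are arbitrary functions of $(u,v)$. The freedom to relabel $u$ and $v$ lets us place the brane at $u=v$, with the bulk in $v>u$. Light rays of constant $u$ leave the brane and will be called outgoing. Those of constant $v$ are incoming.

The field equations consist of the wave equations
\begin{align}
A_{uv}&=-3A_uA_v+\tfrac1{16}e^{2B}U,\nonumber\\
\phi_{uv}&=-\tfrac32(A_u\phi_v+A_v\phi_u)-\tfrac18e^{2B}U_\phi,\nonumber\\
\beta_{uv}&=-\tfrac32(A_u\beta_v+A_v\beta_u),\label{wave}\\
B_{uv}&=3A_uA_v-\tfrac38\phi_u\phi_v-\tfrac12\beta_u\cdot\beta_v-\tfrac1{32}e^{2B}U,\nonumber
\end{align}
and the constraints $C_u=C_v=0$, where
\begin{equation}
C_u=A_{uu}-2B_uA_u+A_u^2+\tfrac14\phi_u^2+\tfrac13|\beta_u|^2
\label{con}
\end{equation}
and $C_v$ is obtained by exchanging $u$ and $v$.

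Matter couples minimally to the induced metric. It is a finite, possibly empty, mixture of perfect fluids,
\begin{equation}
\rho_m=\sum_j\rho_j,\qquad p_m=\sum_j\omega_j\rho_j,\qquad 0\le\rho_j\propto a^{-3(1+\omega_j)},\qquad 0\le\omega_j\le1 .
\end{equation}
The total density and pressure are $\rho=\rho_m+\frac32U_B$ and $p=p_m-\frac32U_B$. A dot denotes the proper time derivative $\partial_\tau=e^{-B}(\partial_u+\partial_v)$ on the brane, and $H=\dot A$. With the unit normal $\partial_N=e^{-B}(\partial_v-\partial_u)$, the junction conditions are
\begin{equation}
\partial_NA=-\frac\rho6,\qquad \partial_NB=\frac{2\rho+3p}6,\qquad \partial_N\phi=\frac{dU_B}{d\phi},\qquad \partial_N\beta=0 .
\label{bc}
\end{equation}

Initial data are given on the outgoing ray $u=0$, $0\le v\le v_1$. We assume that $a$ decreases along this ray, as it does in the supersymmetric background, and choose $v$ so that
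\begin{equation}
A(0,v)=-v .
\end{equation}
The free data are the densities $\rho_j$ at $a=1$, the smooth profiles $\phi(0,v)$ and $\beta(0,v)$, and the number $B(0,0)$. The constraint $C_v=0$ then fixes $B(0,v)$. By (\ref{bc}) the initial Hubble rate is $H_0=\rho/6-2e^{-B(0,0)}$, so any $H_0<\rho/6$ is allowed. The derivative $A_u(0,v)$ follows by integrating the first of (\ref{wave}) from the brane.

The constraints need only be imposed initially. Differentiating (\ref{con}) and using (\ref{wave}) gives $\partial_v(a^3C_u)=\partial_u(a^3C_v)=0$, while (\ref{bc}) gives on the brane
\begin{equation}
C_v-C_u=-\tfrac16e^{2B}\big(\dot\rho_m+3H(\rho_m+p_m)\big)=0 .
\end{equation}
Hence $C_v$ vanishes everywhere, and so does $C_u$. We shall solve (\ref{wave}) and (\ref{bc}) on triangles
\begin{equation}
{\cal R}(v_*)=\{0\le u\le v<v_*\},\qquad v_*\le v_1 .
\end{equation}
Such a triangle is the causal past of the piece $v<v_*$ of the brane, to the future of the initial ray.

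\section{Cosmological Dynamics}

In this section $W$ and $U_B$ are arbitrary.

\subsection{The Bulk Mass}

Put
\begin{equation}
\alpha(\phi)=\frac{W_\phi}{W},\qquad \nu(\phi)=1-4\alpha^2,\qquad e^\lambda=\frac W4e^B ,
\end{equation}
and let a prime denote $d/d\phi$. We introduce a one-form with values in $\mathbb R^4$ and a scalar,
\begin{equation}
\theta=(\theta^0,\theta^i)=\Big(\frac12d\phi+2\alpha\,dA,\ \frac{d\beta_i}{\sqrt3}\Big),\qquad
m=1-\frac{16(\partial A)^2}{W^2}=1+4e^{-2\lambda}A_uA_v .
\end{equation}
Both vanish in the BPS background, where $d\phi/dy=W_\phi$ and $dA/dy=-W/4$ in terms of the proper distance $y$. They measure the departure from it. The quantity $m$ is a dimensionless Misner-Sharp mass with the superpotential subtracted, and $m=1$ on an apparent horizon.

Let ${\bf e}=(1,0,0,0)$. Substituting $U=(\alpha^2-1)W^2$ and $U_\phi=2\alpha(\alpha^2+\alpha'-1)W^2$ in (\ref{wave}) and (\ref{con}), we find
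\begin{align}
A_{uv}&=-3A_uA_v-\tfrac14(3+\nu)e^{2\lambda},\label{A1}\\
A_{uu}-2\lambda_uA_u&=-\nu A_u^2-|\theta_u|^2,\label{A2}\\
\partial_u\theta_v&=-\tfrac32(A_u\theta_v+A_v\theta_u)+2\alpha'\big(\phi_uA_v-\alpha e^{2\lambda}\big){\bf e}.\label{A3}
\end{align}
Differentiating $m-1=4A_v(e^{-2\lambda}A_u)$ with the help of the first two gives
\begin{equation}
m_u=-(3+\nu)\,mA_u-4e^{-2\lambda}A_v|\theta_u|^2 .
\label{mu}
\end{equation}
These four equations also hold with $u$ and $v$ exchanged.

On the brane we use the rescaled time $dt=\frac14W d\tau$, with $t=0$ initially, and the rescaled normal:
\begin{equation}
\partial_t=e^{-\lambda}(\partial_u+\partial_v),\qquad \partial_n=e^{-\lambda}(\partial_v-\partial_u).
\end{equation}
Define
\begin{equation}
h=\partial_tA=\frac{4H}W,\qquad S=-\partial_nA=\frac{2\rho}{3W}.
\end{equation}
The definition of $m$ is then the exact Friedmann equation
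\begin{equation}
h^2=S^2-1+m,\qquad\hbox{that is}\qquad H^2=\frac{\rho^2}{36}-\frac{W^2}{16}+\frac{W^2}{16}\,m .
\label{fried}
\end{equation}
The last term contains the whole influence of the bulk.

\subsection{Positivity and the Cosmological Constant}

Consider an incoming ray which reaches the brane at a time when $H+\rho/6>0$. There $2e^{-B}A_u=H+\rho/6$ is positive. The constraint (\ref{con}) gives $\partial_u(e^{-2B}a_u)\le0$, so $A_u>0$ at all earlier points of the ray. We may therefore write (\ref{mu}) as
\begin{equation}
m_u+\Big((3+\nu)A_u+\frac{|\theta_u|^2}{A_u}\Big)m=\frac{|\theta_u|^2}{A_u}\ge0 .
\label{pos}
\end{equation}
This is a linear equation for $m$ with a non-negative source. \emph{If $m\ge0$ at one point of such a ray, then $m\ge0$ from there up to the brane, where}
\begin{equation}
H^2\ge\frac{\rho^2}{36}-\frac{W^2}{16}.
\label{bound}
\end{equation}

The right-hand side equals $(\rho/6-W/4)^2+\frac1{12}W(\rho-\frac32W)$. Following \cite{BD}, define Newton's constant by $8\pi G_N/3=W/12$, the critical density by $\rho_c=3H^2/8\pi G_N$, and the supersymmetry breaking energy by $M_{BS}^4=\frac32(U_B-W)$. Then
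\begin{equation}
M_{BS}^4+\rho_m\le\rho_c .
\label{tune}
\end{equation}
The need to tune $M_{BS}^4$ down to the critical density, found in \cite{BD}, is thus independent of the approximations made there. No bulk configuration with non-negative mass can screen a positive vacuum energy. This applies also to the self-tuned brane $\alpha=\pm1$ of \cite{self}, as long as the rays reaching it come from regular data with $m\ge0$.

\section{Broken Supergravity}

\subsection{Admissible Data}

From now on
\begin{equation}
U_B=TW,\quad T>1,\qquad \bar\alpha^2\equiv\sup\alpha^2<\frac58,\qquad \alpha',\ \alpha''\ \hbox{bounded}.
\label{hyp}
\end{equation}
We shall use the constants
\begin{equation}
h_\infty=\sqrt{T^2-1},\qquad \nu_0=1-4\bar\alpha^2,\qquad \sigma=4-4\bar\alpha^2,\qquad
s=\min_j\{4,\,3(1+\omega_j)\}-4\bar\alpha^2 .
\end{equation}
Note that $0<s\le\sigma\le3+\nu\le4$. We call the initial data \emph{admissible} if $H_0>0$ and $m\ge0$ on the initial ray. In this section we consider a smooth solution with admissible data on a triangle, open or closed at $v=v_*$. The constants in our estimates may depend on the data, but not on $v_*$.

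Since $U<0$, the first of (\ref{wave}) gives $\partial_u(a^3A_v)<0$, so $A_v<0$ everywhere. On the brane $S=T+\epsilon$, where $\epsilon=\sum\epsilon_j$ and $\epsilon_j=2\rho_j/3W$. As long as $h>0$, section 3.2 shows that $m\ge0$ on the brane, and (\ref{fried}) gives $h\ge h_\infty$. By continuity $h$ never vanishes. Every point of the triangle lies on an incoming ray joining the initial ray to the brane, so
\begin{equation}
A_v<0<A_u,\qquad 0\le m<1\quad\hbox{in the bulk},\qquad h\ge h_\infty\quad\hbox{on the brane}.
\label{signs}
\end{equation}

It is convenient to use derivatives which do not depend on the labelling of the rays,
\begin{equation}
D=f\,\partial_u,\qquad f=-4e^{-2\lambda}A_v>0,\qquad E=A_v^{-1}\partial_v .
\end{equation}
Thus $D$ points to the future along incoming rays, with $DA=1-m$, and $E=d/dA$ along outgoing rays. Let $X=\theta(E)$ and $Z=\theta(D)$, so that $E\phi=2X^0-4\alpha$ and $D\phi=2Z^0-4\alpha(1-m)$. Equations (\ref{A1})--(\ref{mu}) become
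\begin{align}
D\ln|A_v|&=\nu+3m,\qquad\qquad E\ln f=-\nu-|X|^2,\label{frame}\\
Dm&=-(3+\nu)m(1-m)+|Z|^2,\label{Dm}\\
Em&=-(3+\nu)m+(1-m)|X|^2,\label{Em}\\
DX&=-\big(\nu+\tfrac32(1+m)\big)X-\tfrac32Z+4\alpha'(Z^0+2\alpha m)\,{\bf e},\label{DX}\\
EZ&=-\big(\nu+\tfrac32+|X|^2\big)Z-\tfrac32(1-m)X+4\alpha'\big((1-m)X^0+2\alpha m\big){\bf e}.\label{EZ}
\end{align}

Admissibility does not restrict the profiles $\phi(0,v)$, $\beta(0,v)$ or the densities. Choose these at will, which fixes $X$ on the initial ray, and choose any $m(0,v_1)\in[0,1]$. In (\ref{Em}) we have $Em\ge0$ at $m=0$ and $Em<0$ at $m=1$, so integrating towards the brane gives $0\le m<1$. Then (\ref{fried}) gives an initial value $h_0\in(0,S)$, which fixes $B(0,0)$. In particular, expanding data are admissible whenever the initial ray ends in an undisturbed BPS region or on an apparent horizon, whatever lies in between.

Some such condition is necessary. For $\alpha=0$ and an isotropic brane with radiation, both $m$ and $\epsilon$ scale as $a^{-4}$. Taking $m=-(2T+3h_\infty)\epsilon$ gives $h^2=h_\infty^2-3h_\infty\epsilon+\epsilon^2$, and a brane starting with $\epsilon>3h_\infty$ recollapses (compare \cite{SVF}).

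\subsection{Evolution on the Brane}

Write $\theta_t=\theta(\partial_t)$, $\theta_n=\theta(\partial_n)$ and
\begin{equation}
\delta=S-h=\frac{1-m}{S+h}\in(0,1).
\end{equation}
On the brane $A_v=-\frac12\delta e^\lambda$ and $f=2\delta e^{-\lambda}$, so $\partial_t+\partial_n=-\delta E$ and $\partial_t-\partial_n=D/\delta$. Together with (\ref{bc}) this yields
\begin{equation}
\theta_n=-2\alpha\epsilon\,{\bf e},\qquad \theta_t=-\delta X-\theta_n,\qquad Z=\delta(\theta_t-\theta_n).
\label{refl}
\end{equation}
The tension has cancelled from $\theta_n$. Using $\partial_t=\frac12(D/\delta-\delta E)$ in (\ref{Dm}) and (\ref{Em}), we get
\begin{align}
\partial_tm&=-(3+\nu)hm+\tfrac12\delta|\theta_t-\theta_n|^2-\tfrac12(S+h)|\theta_t+\theta_n|^2\label{mt1}\\
&=-(3+\nu)hm-h\big(|\theta_t|^2+|\theta_n|^2\big)-2S\,\theta_t\cdot\theta_n .\label{mt2}
\end{align}
Matter conservation and $\partial_t\ln W=2\alpha\theta^0_t-4\alpha^2h$ give
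\begin{equation}
\partial_t\epsilon=-h\sum_j\big(3(1+\omega_j)-4\alpha^2\big)\epsilon_j+\theta_t\cdot\theta_n .
\label{et}
\end{equation}
The terms $\theta_t\cdot\theta_n$ describe the exchange of energy with the bulk and have no definite sign. They cancel when we differentiate (\ref{fried}):
\begin{equation}
2\partial_th=\frac{dh^2}{dA}=-2S\sum_j\big(3(1+\omega_j)-4\alpha^2\big)\epsilon_j-(3+\nu)m-|\theta_t|^2-|\theta_n|^2 .
\label{ray}
\end{equation}
Because $m\ge0$, every term on the right is non-positive. Hence $H/W$ never increases, whatever happens in the bulk.

Let $Y=h^2-h_\infty^2=(S+T)\epsilon+m$, with initial value $Y_0$. Since $Y\le2S\epsilon+m$, equation (\ref{ray}) implies $dY/dA\le-sY-|\theta_t|^2$. Integrating,
\begin{equation}
a^s\,Y+\int_0^A a^s|\theta_t|^2\,dA\le Y_0 .
\label{wald}
\end{equation}
The Cauchy-Schwarz inequality and $dt\le dA/h_\infty$ then give
\begin{equation}
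0\le h^2-h_\infty^2\le Y_0\,a^{-s},\qquad \epsilon\le\frac{Y_0}{2T}\,a^{-s},\qquad \int|\theta_t|\,dt\le\frac1{h_\infty}\sqrt{\frac{Y_0}{s}} .
\label{decay}
\end{equation}
These bounds hold at all times, including the high energy era where $\rho_m^2$ dominates.

\subsection{The Horizon}

In this subsection $\bar\alpha^2<1/4$, so $\nu\ge\nu_0>0$. Put $z=a^{-\nu_0}$ and $z_b(v)=z(v,v)$. Then $z_v=\nu_0z|A_v|>0$, and (\ref{frame}) gives
\begin{equation}
D\ln z_v=\nu-\nu_0+(3+\nu_0)m\ge0 .
\end{equation}
Along an incoming ray $z_v$ is therefore largest on the brane, where it equals $-(\delta/2h)\,dz_b/dv$. From $S^2\le h^2+1$ and $h\ge h_\infty$ we have $S/h\le T/h_\infty$, so $\delta/2h\le(T-h_\infty)/2h_\infty$. It follows that
\begin{equation}
z(u,v)-z_b(u)\le\int_u^vz_v(v',v')\,dv'\le\frac{T-h_\infty}{2h_\infty}\big(z_b(u)-z_b(v)\big)<\frac{T-h_\infty}{2h_\infty}\,z_b(u).
\end{equation}
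In terms of the scale factor,
\begin{equation}
0\le A(u,u)-A(u,v)<L\equiv\frac1{\nu_0}\ln\frac{T+h_\infty}{2h_\infty}.
\label{hor}
\end{equation}
A light ray which has descended $L$ e-folds into the bulk can no longer send a signal back to the brane. The bound does not depend on the data. It keeps the singularity of the BPS background at $a=0$ out of sight.

\subsection{The Red-Shift}

We return to $\bar\alpha^2<5/8$, which is the condition $3+2\nu_0>0$. From (\ref{DX}),
\begin{equation}
D|X|^2=-(3+2\nu+3m)|X|^2-3X\cdot Z+8\alpha'X^0(Z^0+2\alpha m).
\end{equation}
Fix $0<\gamma<3+2\nu_0$. Young's inequality and $m^2\le m$ give a constant $K$ such that
\begin{equation}
D|X|^2\le-\gamma|X|^2+K\big(|Z|^2+m\big).
\end{equation}
By (\ref{Dm}), $|Z|^2\le Dm+4m$. The flux $|Z|^2$ can thus be absorbed into the mass, and
\begin{equation}
Q=|X|^2-Km\qquad\hbox{satisfies}\qquad DQ\le-\gamma Q+5Km .
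\label{red}
\end{equation}
Since $m<1$, $Q$ cannot exceed the larger of $5K/\gamma$ and its maximum on the initial ray. Hence \emph{$X$ is bounded throughout the triangle}.

\section{Global Existence}

We now show that the brane evolves for an infinite time, provided the initial ray is long enough to determine its future. We assume one of the following:
\begin{itemize}
\item[(i)] the initial ray ends on an apparent horizon, $m(0,v_1)=1$;
\item[(ii)] $\bar\alpha^2<1/4$ and $v_1\ge L$.
\end{itemize}

\subsection{Local Solutions}

With $\Psi=(A,\phi,\beta,B)$, the problem has the form $\Psi_{uv}=F$, with $\Psi_v-\Psi_u=G(\Psi)$ on the brane. Here $F$ is a bilinear expression in $\Psi_u$ and $\Psi_v$ plus a smooth function of $\Psi$. Equivalently,
\begin{align}
\Psi_v(u,v)&=\Psi_v(0,v)+\int_0^uF(u',v)\,du',\nonumber\\
\Psi_u(u,v)&=\Psi_v(u,u)-G\big(\Psi(u,u)\big)+\int_u^vF(u,v')\,dv',\label{int}
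\end{align}
with $\Psi(u,v)=\Psi(0,v)+\int_0^u\Psi_u\,du'$. After the first line is substituted in the second, the unknowns appear on the right only under integrals. The map is therefore a contraction on a small triangle, and there is a unique smooth local solution.

Suppose that $\Psi$, $\Psi_u$ and $\Psi_v$ are bounded on ${\cal R}(v_*)$. Differentiating the system gives, order by order, linear equations with bounded coefficients for $\partial_v^k\Psi$ along incoming rays and for $\partial_u^k\Psi$ along outgoing rays. The boundary condition fixes the starting value of the latter, and mixed derivatives follow from $\Psi_{uv}=F$. By Gronwall's inequality all derivatives are bounded, so the solution extends smoothly to the closed triangle.

If $v_*<v_1$ it extends further. Consider the strip $0\le u\le v_*$, $v_*\le v\le v_*+\eta$. As long as $\Psi$ and $\Psi_u$ stay within unit distance of their values at $v=v_*$, the derivative $\Psi_v$ obeys a linear equation in $u$ with bounded coefficients, and is bounded independently of $\eta$. Then $\Psi$ and $\Psi_u$ change only by $O(\eta)$. For small $\eta$ the characteristic problem can thus be solved in the whole strip. The remaining small triangle is filled by the local solution with data on $u=v_*$.

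\subsection{Completeness of the Brane}

Let $v_*\le v_1$ be the largest value for which a smooth solution exists on ${\cal R}(v_*)$. Suppose that $t$ stays bounded as $v\to v_*$. We show that $\Psi$ and its first derivatives are then bounded.

On the brane $h\le h_0$, and $\theta_t$, $\theta_n$ are bounded by (\ref{refl}), (\ref{decay}) and the bound on $X$. So $A$, $\phi$ and $\beta$ are bounded there. In the bulk $-v_1\le A(u,v)\le A(v,v)$, because $A_u>0$. Integrating the bounded quantities $E\phi$ and $E\beta$ along outgoing rays then bounds $\phi$ and $\beta$ everywhere.

Next, (\ref{mt1}) and $\delta\le1-m$ give $\partial_t(1-m)\ge-C(1-m)$. Hence $1-m$ and $\delta$ are bounded away from zero on the brane. By the second of (\ref{frame}), the ratio $f(u,v)/f(u,u)$ is bounded above and away from zero. On the brane $du/f=dt/2\delta$. The first of (\ref{frame}) therefore gives
\begin{equation}
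\big|\ln|A_v(u,v)|\big|=\Big|\int_0^u\frac{\nu+3m}{f}\,du'\Big|\le C\int\frac{dt}{\delta}\le C' .
\end{equation}
On the brane $e^\lambda=2|A_v|/\delta$, so $\lambda$ and $\ln f$ are bounded there. It follows that $\ln f$ is bounded everywhere, and so are $\lambda$, $B$ and $A_u=(1-m)/f$.

The vector $Z$ is bounded on the brane by (\ref{refl}), and in the bulk by the linear equation (\ref{EZ}). Thus $\theta_u=Z/f$ and $\theta_v=A_vX$ are bounded, and with them the first derivatives of $\phi$ and $\beta$. The last of (\ref{wave}) now bounds $B_{uv}$, and (\ref{int}) bounds $B_v$ and $B_u$.

By section 5.1 the solution extends to the closed triangle, and the maximality of $v_*$ forces $v_*=v_1$. The estimates of section 4 apply on the closed triangle. In case (i), (\ref{signs}) gives $m(0,v_1)<1$. In case (ii), (\ref{hor}) at $u=0$ gives $v_1<L$. Both are contradictions, so $t\to\infty$, and $a\to\infty$ since $h\ge h_\infty$.

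Finally $\partial_t\ln W\le2\bar\alpha|\theta_t|$, so $W$ is bounded above on the brane by (\ref{decay}). The proper time $\tau=\int4\,dt/W$ therefore diverges too. We conclude that \emph{under (\ref{hyp}), admissible data satisfying (i) or (ii) have a unique solution which is smooth in the whole causal past of the brane to the future of the initial ray. The brane expands for an infinite proper time and obeys (\ref{decay}).}

\section{Supergravity Cosmological Evolution}

\subsection{Accelerating Universe}

Let $\bar\alpha^2<1/4$. Then $2s\ge6-8\bar\alpha^2>\sigma$. Completing the square in (\ref{mt2}) and using (\ref{decay}), we have on the brane
\begin{equation}
\frac{dm}{dA}\le-\sigma m+\frac{S^2}{h^2}|\theta_n|^2\le-\sigma m+Ca^{-2s},
\end{equation}
so $m=O(a^{-\sigma})$ there. By (\ref{Em}), $E(a^4m)\ge0$. With (\ref{hor}) this gives $m(u,v)\le e^{4L}m(u,u)$. Since $a(u,v)\le a(u,u)$, the bound $m=O(a^{-\sigma})$ holds in the whole of ${\cal R}(v_*)$.

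Now take $\gamma=\sigma+\nu_0/2$ in (\ref{red}). This is allowed because $3+2\nu_0=\sigma+\nu_0$. Wherever $Q>0$,
\begin{equation}
D(a^\sigma Q)\le-\frac{\nu_0}2\,a^\sigma Q+5Ka^\sigma m ,
\end{equation}
so $a^\sigma Q$ is bounded above and $X=O(a^{-\sigma/2})$. On the brane (\ref{refl}) gives the same bound for $\theta_t$ and $Z$. Integrating (\ref{EZ}) over at most $L$ e-folds extends the bound on $Z$ to the bulk. Thus
\begin{equation}
m+|X|^2+|Z|^2=O(a^{-\sigma})\qquad\hbox{throughout }{\cal R}(v_*).
\label{bulk}
\end{equation}

The loss parameter and the Einstein frame acceleration involve one more derivative. From (\ref{frame}),
\begin{equation}
[D,E]=-(\nu+3m)E+(\nu+|X|^2)D .
\end{equation}
Apply $E$ to (\ref{DX}). The quantity $E\phi$ is bounded, and $Em$, $EZ$ and $DX$ are $O(a^{-\sigma/2})$ by (\ref{Em})--(\ref{EZ}) and (\ref{bulk}). Hence
\begin{equation}
D(EX)=-\big(2\nu+\tfrac32+\tfrac92m\big)EX+O(a^{-\sigma/2}).
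\end{equation}
The coefficient in brackets exceeds $\sigma/2$ by at least $3\nu_0/2$, and the same argument as for $Q$ gives $EX=O(a^{-\sigma/2})$. On the brane $\delta\to T-h_\infty>0$, so $\partial_tX=\frac12(DX/\delta-\delta EX)=O(a^{-\sigma/2})$. Equations (\ref{et}) and (\ref{ray}) show that $\partial_t\epsilon$ and $\partial_th$ are $O(a^{-s})$. Differentiating (\ref{refl}), we obtain
\begin{equation}
|\theta_t|+|\partial_t\theta_t|+|\partial_th|=O(a^{-\sigma/2}).
\label{second}
\end{equation}

We can now read off the cosmology. Since $H=Wh/4$, the deceleration parameter of the induced metric is
\begin{equation}
q\equiv-1-\frac{\dot H}{H^2}=-1+4\alpha^2-\frac{2\alpha\theta_t^0}{h}-\frac{\partial_th}{h^2}.
\end{equation}
The loss parameter is the amount by which the Klein-Gordon equation used in \cite{BD} fails,
\begin{equation}
\Delta\Phi_2=\ddot\phi+4H\dot\phi+\tfrac16(\rho_m-3p_m)TW_\phi+V_\phi,\qquad V=\tfrac12(T^2-1)(W^2-W_\phi^2).
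\end{equation}
It does not vanish in general, since its initial value depends on the free datum $\phi_{vv}(0,0)$. In the rescaled time,
\begin{equation}
\frac{16}{W^2}\Delta\Phi_2=\partial_t^2\phi+\alpha(\partial_t\phi)^2+4h\,\partial_t\phi+16h_\infty^2\alpha(1-\alpha^2-\alpha')+O(\epsilon).
\end{equation}
Inserting $\partial_t\phi=2\theta^0_t-4\alpha h$ and using (\ref{second}), the right-hand side reduces to $-16\alpha(1-\alpha^2-\alpha')Y+O(a^{-\sigma/2})$. This completes the proof of our main result.

\medskip
\emph{Let $U_B=TW$ with $T>1$. Let $\alpha=W_\phi/W$ satisfy $\bar\alpha^2=\sup\alpha^2<1/4$, with $\alpha'$ and $\alpha''$ bounded, and put $\sigma=4-4\bar\alpha^2$. Take any smooth data with $0<H_0<\rho/6$ and $m\ge0$, on an initial ray which spans $L$ e-folds or ends on an apparent horizon. Then the solution is smooth in the causal past of the brane, where it obeys (\ref{bulk}), and the brane expands for an infinite proper time. As $a\to\infty$,}
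\begin{align}
H^2&=\frac{T^2-1}{16}W^2+\frac{TW}{12}\rho_m+\frac{\rho_m^2}{36}+O\big(W^2a^{-\sigma}\big),\qquad \frac{\rho_m}{W}=O(a^{-s}),\nonumber\\
q&=-1+4\alpha(\phi)^2+O(a^{-\sigma/2}),\qquad \frac{\dot\phi}H=-4\alpha(\phi)+O(a^{-\sigma/2}),\label{main}\\
\frac{\dot\beta}{H}&=O(a^{-\sigma/2}),\qquad \frac{\Delta\Phi_2}{H^2}=O(a^{-\sigma/2}).\nonumber
\end{align}

In particular $q<0$ at late times. The closure $\Delta\Phi_2=0$, assumed in \cite{BD}, is reached asymptotically by all these solutions.

\subsection{Exponential Superpotentials}

Let $W=\xi e^{\alpha\phi}$ with $0<\alpha^2<5/8$, and take data as in section 5. Now $\theta^0=d(\phi/2+2\alpha A)$ is exact. By (\ref{decay}), the $\beta_i$ converge on the brane and $Wa^{4\alpha^2}$ tends to a constant $W_\infty>0$. Then $d(a^{4\alpha^2})/d\tau\to\alpha^2h_\infty W_\infty$, so
\begin{equation}
a(\tau)=\big(\alpha^2h_\infty W_\infty\tau\big)^{1/4\alpha^2}\big(1+o(1)\big).
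\label{power}
\end{equation}
The threshold $\alpha^2=1/4$ for acceleration is therefore sharp. So is the exponent $s$ when dust is present, since then $Y\ge2T\epsilon\ge c\,a^{-3+4\alpha^2}$ with $c>0$.

The value $q=-1+4\alpha^2$ refers to the induced metric, to which matter couples. The numbers quoted in \cite{BD} refer to the Einstein frame, as explained in \cite{BD0}. This frame is obtained by dividing the induced metric by $W$, which makes $G_N$ constant. Its Hubble rate is $H_E=\frac14W^{3/2}h_E$, where $h_E=(1+2\alpha^2)h-\alpha\theta_t^0$ is the $t$-derivative of $\ln(aW^{-1/2})$. For $\alpha^2<1/4$, (\ref{second}) gives
\begin{equation}
q_E=-1-\frac{3\alpha\,\partial_t\phi}{2h_E}-\frac{\partial_th_E}{h_E^2}=-1+\frac{6\alpha^2}{1+2\alpha^2}+O(a^{-\sigma/2}).
\end{equation}
For the supergravity value $\alpha=-1/\sqrt{12}$ we have $\sigma=11/3$. With the effective equation of state $\omega_E=(2q_E-1)/3$,
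\begin{equation}
q=-\frac23+O(a^{-11/6}),\qquad q_E=-\frac47+O(a^{-11/6}),\qquad \omega_E=-\frac57+O(a^{-11/6}).
\end{equation}
For the other supergravity value $\alpha=1/\sqrt3$, data of type (i) lead to the decelerating law $a\propto\tau^{3/4}$.

The general superpotential for one vector multiplet is $W=\xi_1e^{\phi/\sqrt3}+\xi_2e^{-\phi/\sqrt{12}}$ \cite{BD0}. For $\xi_1,\xi_2>0$ it satisfies (\ref{hyp}) with $\bar\alpha^2=1/3$, and $\alpha$ is an increasing function with a single zero $\phi_*$. For data of type (i),
\begin{equation}
\partial_t|\phi-\phi_*|\le-4h_\infty|\alpha|+2|\theta_t| .
\end{equation}
The last term is integrable, so $|\phi-\phi_*|$ converges and $\int|\alpha|\,dt$ is finite. Hence $\phi\to\phi_*$ and $H\to\frac14h_\infty W(\phi_*)$. The late expansion is then exponential, so the value $-4/7$ requires $\xi_1=0$.

Finally, constant $W$ gives the Randall-Sundrum model with a detuned tension. Then (\ref{main}) states that a Bianchi I brane approaches de Sitter space, with shear $O(a^{-2})$. No condition on the bulk Weyl tensor is needed after the initial time.

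\section{Conclusions}

We have shown that the accelerating universe of broken supergravity is the attractor of the full five dimensional dynamics, in the presence of matter, radiation, anisotropy and bulk waves of any amplitude. The closure of the brane equations and the separability of the bulk, on which earlier arguments relied, are replaced by a sign condition on the initial mass. The same condition ensures that the brane does not recollapse and that no singularity can be seen from it.

The positivity responsible for the attractor also prevents the bulk from solving the cosmological constant problem. By (\ref{tune}), the supersymmetry breaking energy cannot exceed the critical density. Nor does the result make the supergravity exponent viable, since on the attractor $G_N\propto W$ varies at the rate $-4\alpha^2H$ in the frame of matter, and observation requires a much smaller $\alpha$.

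Our analysis is limited to a single, spatially flat, homogeneous brane. We have not derived the expansion law during the intermediate matter era, nor treated the oscillating models of \cite{BD} beyond the bound (\ref{bound}). We do not claim that the exponent $\sigma/2$ in (\ref{main}) is optimal. Spatial curvature and inhomogeneous perturbations remain open.

\end{document}
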